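# Closure, torque and realisation of lifted multi-toric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dixon, Madsen and Swann proved that, for a circle bundle with curvature $F$ over a toric Calabi–Yau threefold, the lifted moment graph closes exactly when $[\omega]\cup[F]=0$. We find the exact criterion for every symplectic $SU(3)$-manifold with $T^2$-symmetry and every closed $G_2$-manifold with $T^3$-symmetry, assuming only $b_1=0$. There is a second obstruction, a torque at infinity. It vanishes when there is one end, so the original equivalence holds for all complete Calabi–Yau and $G_2$ bases with $b_1=0$. We also determine which lifted graphs come from circle bundles, and realise them by complete metrics of holonomy $G_2$ over asymptotically conical bases.

## 1. Setting and previous results

Cohomology has real coefficients unless stated otherwise. Let $k\in\{2,3\}$ and $T=\mathbb R^k/\mathbb Z^k$. A **base** is a connected manifold $N^{k+4}$ with

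- an $SU(3)$-structure whose two-form $\alpha=\omega$ is closed, if $k=2$, or
- a $G_2$-structure whose three-form $\alpha=\varphi$ is closed, if $k=3$,

together with an effective structure-preserving $T$-action and a multi-moment map. The latter is an invariant map $\mu\colon N\to\mathbb R^k$ with
$$d\mu^j=\alpha(X_1,\dots,X_{j-1},\,\cdot\,,X_{j+1},\dots,X_k),\tag{1}$$
where $X_1,\dots,X_k$ generate the action. Write $X_u=\sum u^jX_j$ and $I=\iota_{X_k}\cdots\iota_{X_1}$. Invariance of $\mu$ gives $I\alpha=0$. A form is *basic* if it is invariant and killed by every $\iota_{X_j}$.

**The graph.** Let $S\subset N$ be the set of points with non-trivial stabiliser, $Q=N/T$ and $\Gamma=S/T$. We use the following facts from [MS, Lemma 2.6] and [DMS, Proposition 3.1 and its proof].

- Stabilisers are connected, of dimension at most two.
- An orbit with stabiliser $T^2$, called a *vertex orbit*, has a neighbourhood $T^{k-2}\times\mathbb C^3$. The stabiliser acts as the diagonal torus of $SU(3)$.
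- At a point with circle stabiliser, $T_pN=E\oplus W$. The fixed space $E$ is a complex line if $k=2$ and associative if $k=3$. The circle acts on $W=\mathbb C^2$ with weights $(1,-1)$.
- $\Gamma$ is a locally finite trivalent graph, closed in $Q$, possibly with non-compact edges. On an oriented edge $e$ we have $d\mu=u_e\,dt$, where $t$ is an increasing coordinate and $u_e\in\mathbb Z^k$ is a primitive generator of the stabiliser. The three outgoing vectors $u_e$ at a vertex sum to zero ("zero tension").

For a compact edge put $|e|=\int_e dt$. A **flow** assigns a number $c_e$ to each oriented edge, changes sign under reversal, and has outgoing sum zero at each vertex. In sums over edges, each edge appears once, with either orientation.

**Lifts.** A *Hamiltonian two-form* $(F,\lambda)$ is a closed invariant two-form with an invariant map $\lambda\colon N\to(\mathbb R^k)^*$ such that $d\lambda_j=\iota_{X_j}F$. Its **slopes**
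$$\ell_e=\langle\lambda,u_e\rangle$$
are constant along edges, because $X_{u_e}=0$ there. They form a flow, by zero tension.

The **lift closes** if there is a continuous **height function** $z\colon\Gamma\to\mathbb R$ with $dz=\ell_e\,dt$ on every edge. Equivalently, the monodromy class
$$m(F)\in H^1(\Gamma),\qquad m(F)(c)=\sum_e c_e\ell_e|e|\quad\text{for finite cycles }c,$$
vanishes.

This is the lifting of [DMS, §3]. Indeed, let $M\to N$ be an equivariant principal $\mathbb R/\mathbb Z$-bundle, with lifted generators $U_j$ and invariant connection $\theta$. Then $F=d\theta$ and $\lambda_j=-\theta(U_j)$ define a Hamiltonian two-form. If $\rho$ is an invariant $(k+1)$-form on $N$, the right-hand sides of (1) for $\alpha\wedge\theta+\rho$ and the $T^{k+1}$-action on $M$ are
$$d\mu^1,\ \dots,\ d\mu^k,\quad \langle\lambda,d\mu\rangle+I\rho.\tag{2}$$
As $I\rho$ vanishes on $S$, a multi-moment map for this form restricts on the graph to $(\mu,z)$, with $z$ a height function.

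**The best previous result.** Dixon, Madsen and Swann [DMS, Theorem 4.3] treat the case where $N$ is a toric crepant resolution of a three-dimensional toric Calabi–Yau cone. They prove that the lifted polygons close if and only if $[\omega]\cup[F]=0$. Their proof computes triple intersections from the fan, so it needs a third circle symmetry.

The condition $[\omega]\cup[F]=0$ is the hypothesis of the Foscolo–Haskins–Nordström construction of $G_2$-metrics [FHN], studied for toric bases in [AFNS]. Its analogue $[\varphi]\cup[F]=0$ appears in Foscolo's $Spin(7)$ construction [Fo]. Later work on closed $G_2$-structures with $T^3$-symmetry [YZ] concerns local structure and rigidity. I know of no extension of the closure theorem beyond the toric case.

## 2. New results

The **torque** of a height function $z$ is
$$\tau_e=z\,u_e-\ell_e\,\mu\in\mathbb R^k.$$
Up to sign, these are the mixed components of $(\mu,z)\wedge(u_e,\ell_e)$. The torque is constant along each edge, and each of its components is a flow.

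Call a flow $c$ **null** if $\sum_e c_e\int_e\xi=0$ for every closed, basic, compactly supported one-form $\xi$ on $N$. If $b_1(N)=0$ and there are finitely many edges and ends, this says that the net flow out through each end of $N$ is zero.

**Theorem A.** Let $N$ be a base and $(F,\lambda)$ a Hamiltonian two-form.

1. If there is a height function with null torque, then $[\alpha]\cup[F]=0$.
2. If $b_1(N)=0$, the converse holds.
3. If $b_1(N)=0$ and $N$ has one end, then
$$\text{the lift closes}\iff[\alpha]\cup[F]=0.$$
4. This equivalence holds for every complete Calabi–Yau threefold with $T^2$-symmetry and $b_1=0$. It also holds for every complete torsion-free $G_2$-manifold with $T^3$-symmetry and $b_1=0$.
5. Neither hypothesis in part 3 can be dropped, even for Calabi–Yau threefolds.

No extra symmetry, asymptotic model or finite topological type is assumed. The graph may be disconnected or infinite. The resolutions in [DMS] are simply connected with one end, so part 3 contains their equivalence.

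The next two theorems solve the inverse problem. An **integral lift** is a continuous function $z\colon\Gamma\to\mathbb R$ with $dz=\ell_e\,dt$ for some integer flow $\ell$. Thus $(\mu,z)$ is a zero-tension graph with edge vectors $(u_e,\ell_e)$.

**Theorem B.** Let $N$ be a simply connected base that is the interior of a compact manifold with connected boundary. Let $\operatorname{Pic}_T(N)$ be the group of smooth equivariant circle bundles up to isomorphism. Taking slopes gives an exact sequence
$$0\to H^2(Q;\mathbb Z)\to\operatorname{Pic}_T(N)\to\{\text{integer flows on }\Gamma\}\to0.$$
Every integral lift is a height function for a bundle with $[\alpha]\cup c_1=0$. If $\Gamma$ has finitely many edges, then $[\alpha]\cup[F]\mapsto m(F)$ is a well-defined isomorphism
$$[\alpha]\cup H^2(N)\ \cong\ H^1(\Gamma).$$

A Calabi–Yau threefold $(B,\omega,\Omega)$ is *asymptotically conical* (AC) if, outside a compact set, it is identified with the end of a Calabi–Yau cone with smooth link, and the structures agree up to $O(r^{-\delta})$ for some $\delta>0$, with corresponding decay of derivatives. By $T^2$-symmetry of an AC threefold we mean that $T^2$ also acts by automorphisms of the cone and that the identification is equivariant.

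**Theorem C.** Let $B$ be a simply connected AC Calabi–Yau threefold with effective $T^2$-symmetry.

1. Equivariant circle bundles with $[\omega]\cup c_1=0$ correspond bijectively to integral lifts modulo locally constant functions.
2. Let $z$ be an integral lift whose slopes are not of the form $\langle a,u_e\rangle$ for a fixed covector $a$. Then the corresponding bundle carries a complete $T^3$-invariant torsion-free $G_2$-structure of holonomy $G_2$. Its multi-moment graph is $(\mu,z)$, up to vertical translations of the components.

Part 2 uses the analytic existence theorem of [FHN], stated in §7. What is new there is the determination of the graphs that occur.

## 3. Preliminaries

On invariant forms, $d\iota_{X_j}=-\iota_{X_j}d$. Hence $dI=(-1)^kId$.

If $df$ is invariant, then $X_jf$ is constant. The constant is zero because $X_j$ has periodic orbits, so $f$ is invariant. In particular, $\mu$ and $\lambda$ exist automatically when $b_1(N)=0$.

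Let $\kappa$ be an invariant two-form with all $\kappa(X_i,X_j)=0$. The Leibniz rule and (1) give
$$I(\kappa\wedge\alpha)=\sum_j\iota_{X_j}\kappa\wedge d\mu^j.\tag{3}$$

**A base is non-compact.** If $\Gamma\neq\emptyset$, then $|\mu|^2$ has no maximum on $\Gamma$. It is strictly convex along edges, and at each vertex some outgoing edge has $\mu\cdot u_e\ge0$. If $\Gamma=\emptyset$, the $X_j$ are everywhere independent. Then $d\mu^1$ has no zero, by non-degeneracy of $\omega$ or of the cross product.

**Orientation.** At a point with circle stabiliser, orient $E$ by $\alpha|_E$. Orient $W$ by a complex structure for which the circle acts by scalars. The resulting orientation of $E\oplus W$ is always opposite to the standard orientation of the structure.

For $k=2$ this follows from the weights $(1,-1)$. For $k=3$, choose an adapted basis in which $E=\langle e_1,e_2,e_3\rangle$ and
$$\varphi=e^{123}-e^1(e^{45}+e^{67})-e^2(e^{46}+e^{75})-e^3(e^{47}+e^{56}).$$
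The circle fixes the three self-dual forms in brackets. Its generator is therefore anti-self-dual, and it orients $W$ by $-e^{4567}$.

We give $N$ this opposite orientation. Put $N^\circ=N\setminus S$, and orient the smooth four-manifold $Q^\circ=N^\circ/T$ by $I\mathrm{vol}_N$. Then $\int_{N^\circ}\Xi=\int_{Q^\circ}I\Xi$ for invariant compactly supported top forms $\Xi$.

**Tubes.** Let $N'$ be the complement of the vertex orbits. Then $S'=S\cap N'$ is a $k$-dimensional submanifold, closed in $N'$. Choose an invariant tubular neighbourhood, with fibre radius $r$, whose unit disc bundle is closed in $N'$.

Over an oriented edge $e$, the quotient of the punctured tube fibres by $(t,r)$ over $e\times(0,1]$. The fibres are the linking spheres $\Sigma_e=S^3_r/S^1$. Orient $S^3_r\subset W$ as a boundary. Orient $\Sigma_e$ by those $(w_1,w_2)$ for which $(X_{u_e},w_1,w_2)$ is positive on $S^3_r$. Then
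$$(\partial_t,\partial_r,w_1,w_2)\text{ is positive on }Q^\circ.\tag{4}$$

To check this, extend $u_e$ to a positive lattice basis, with generators $X_{u_e},Y_2,\dots,Y_k$. By (1), $\alpha(\partial_t,Y_2,\dots,Y_k)=1$ on $S'$. So $(\partial_t,Y_2,\dots,Y_k,\partial_r,X_{u_e},w_1,w_2)$ is positive on $N$. Two transpositions turn it into $(X_{u_e},Y_2,\dots,Y_k,\partial_t,\partial_r,w_1,w_2)$, which proves (4).

## 4. Localisation to the graph

Fix a connection $\vartheta$ on the principal $T$-bundle $N^\circ\to Q^\circ$. For a Hamiltonian two-form $(F,\lambda)$ put
$$\sigma=\langle\lambda,\vartheta\rangle,\qquad F_0=F+d\sigma.$$
Since $\iota_{X_j}d\sigma=-d\lambda_j$, the form $F_0$ descends to a closed two-form on $Q^\circ$.

**Lemma 1.** $\int_{\Sigma_e}F_0=\ell_e$.

*Proof.* Let $\vartheta_0$ be the Hopf connection on $S^3_r$. It satisfies $\vartheta_0(X_{u_e})=1$ and $\int\vartheta_0\wedge d\vartheta_0=1$. By Stokes' theorem,
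$$\int_{\Sigma_e}F_0=\int_{S^3_r}\vartheta_0\wedge F+\int_{S^3_r}d\vartheta_0\wedge\sigma
=O(r^2)+\int_{S^3_r}\langle\lambda,u_e\rangle\,\vartheta_0\wedge d\vartheta_0.$$
The left side is independent of $r$. Let $r\to0$. ∎

A **test pair** $(\beta,\gamma)$ consists of a closed invariant $(k+2)$-form $\beta$ and a basic one-form $\gamma$, both compactly supported on $N$, with $I\beta=d\gamma$. The integrals $\int_e\gamma$ converge, because near a vertex an edge lifts to a real half-axis in $\mathbb C^3$. Only finitely many are non-zero.

The next formula is in the spirit of Atiyah–Bott and Berline–Vergne localisation [AB]. It needs no fixed points, and for $k=3$ there are none.

**Lemma 2.** For every Hamiltonian two-form and every test pair,
$$\int_NF\wedge\beta=\sum_e\ell_e\int_e\gamma.\tag{5}$$

*Proof. Step 1: trivial pairs.* Let $b$ be a $(k+1)$-form and $f$ a function, both invariant and compactly supported. Then
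$$\big(db,\ (-1)^kIb+df\big)$$
is a test pair. For this pair the left side of (5) vanishes by Stokes' theorem. The right side vanishes because $Ib=0$ on $S$ and $\ell$ is a flow. We may therefore subtract such pairs.

*Step 2: normalisation near $S$.* Let $Z$ be a vertex orbit or $S'$, and let $\mathrm{pr}$ be the projection of an invariant tube onto $Z$. The radial homotopy operator $P$ satisfies
$$\psi=dP\psi+Pd\psi+\mathrm{pr}^*(\psi|_Z).$$
It preserves invariance and anticommutes with each $\iota_{X_j}$. Since $\dim Z\le k$, we have $\beta|_Z=0$. Setting $b=P\beta$ and $f=P\gamma$ gives, on the tube,
$$\beta=db,\qquad \gamma=(-1)^kIb+df+\mathrm{pr}^*(\gamma|_Z).$$

Let $\chi(r)$ be a cutoff equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge\frac34$. Subtracting the trivial pair defined by $\chi b$ and $\chi f$ leaves a pair equal to $(0,\mathrm{pr}^*(\gamma|_Z))$ near $Z$.

Do this first on disjoint small tubes around the finitely many vertex orbits that meet the supports. There $\gamma|_Z=0$, because $\gamma$ is basic. So the new pair has compact support $K\subset N'$.

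Now do it for $Z=S'$. The unit disc bundle meets $K$ in a compact set, so $\chi b$ and $\chi f$ have compact support in $N'$. We are reduced to the case where
$$\gamma=\chi\,\mathrm{pr}^*\gamma_0+\gamma_1,$$
the forms $\beta$ and $\gamma_1$ have compact support in $N^\circ$, and $\gamma_0$ is a compactly supported one-form on the union of the open edges.

*Step 3: computation.* Stokes' theorem, applied on $N^\circ$ and then on $Q^\circ$, gives
$$\int_NF\wedge\beta=\int_{N^\circ}F_0\wedge\beta=\int_{Q^\circ}F_0\wedge d\gamma
=\int_{Q^\circ}\gamma_0\wedge\big(-\chi'(r)\,dr\big)\wedge F_0.$$
We have $\int_0^1-\chi'\,dr=1$. By (4) and Lemma 1, the last integral is $\sum_e\ell_e\int_e\gamma_0$, which is the right side of (5). ∎

Taking $\beta=0$ gives the following.

**Corollary 3.** The slopes of every Hamiltonian two-form are a null flow.

## 5. Proof of Theorem A

### Part 1

Let $\kappa$ be a closed invariant two-form with compact support, and put $\xi_j=\iota_{X_j}\kappa$. The functions $\kappa(X_i,X_j)$ are constant. They vanish because $N$ is non-compact. Thus the $\xi_j$ are closed, basic and compactly supported.

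By (3), $\big(\kappa\wedge\alpha,\,-\sum_j\mu^j\xi_j\big)$ is a test pair. Over an edge $e$ we have $\sum_ju_e^j\xi_j=\iota_{X_{u_e}}\kappa=0$. Hence, for any height function $z$,
$$-\ell_e\sum_j\mu^j\xi_j=\sum_j\tau_e^j\,\xi_j\quad\text{along }e.$$
Lemma 2 now gives
$$\int_NF\wedge\kappa\wedge\alpha=\sum_j\sum_e\tau^j_e\int_e\xi_j.$$
If the torque is null, this vanishes.

By averaging, every class in $H^2_c(N)$ has an invariant representative. Poincaré duality, $H^{k+2}(N)\cong H^2_c(N)^*$, holds on every oriented manifold. So $[\alpha]\cup[F]=0$.

### Part 2

Choose an invariant form $\rho$ with $d\rho=(-1)^{k+1}F\wedge\alpha$. By (3),
$$d\langle\lambda,d\mu\rangle=I(F\wedge\alpha)=-dI\rho.$$
Since $b_1(N)=0$, there is an invariant function $z$ on $N$ with
$$dz=\langle\lambda,d\mu\rangle+I\rho.\tag{6}$$
Its restriction to $\Gamma$ is a height function. We show that each component of its torque is the slope flow of a Hamiltonian two-form.

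Let $I'=\iota_{X_{k-1}}\cdots\iota_{X_1}$. Define closed invariant two-forms $\alpha_j$, for $j<k$, by
$$\alpha_1=\omega\quad(k=2),\qquad\qquad \alpha_1=-\iota_{X_2}\varphi,\quad\alpha_2=\iota_{X_1}\varphi\quad(k=3).$$
Equation (1) and the Leibniz rule give
$$\iota_{X_i}\alpha_j=\delta_{ij}\,d\mu^k-\delta_{ik}\,d\mu^j,$$
$$dI'\rho=I'(F\wedge\alpha)=F\wedge d\mu^k+\sum_{j<k}d\lambda_j\wedge\alpha_j.$$
By the second identity, the invariant two-form
$$G=I'\rho-\mu^kF-\sum_{j<k}\lambda_j\alpha_j$$
is closed. By the first identity and (6),
$$\iota_{X_i}G=-d(\lambda_i\mu^k)\quad(i<k),$$
$$\iota_{X_k}G=I\rho-\mu^kd\lambda_k+\sum_{j<k}\lambda_jd\mu^j=d(z-\lambda_k\mu^k).$$
Thus $G$ is Hamiltonian, with moment map $\Lambda_i=\delta_{ik}z-\lambda_i\mu^k$. Its slopes are
$$\langle\Lambda,u_e\rangle=zu_e^k-\ell_e\mu^k=\tau_e^k.$$
By Corollary 3, $\tau^k$ is null. Equation (6) is unchanged by a change of basis in $SL(k,\mathbb Z)$, so the same holds for every component of $\tau$.

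### Part 3

Let $\xi$ be closed, basic and compactly supported. Then $\xi=df$, with $f$ invariant and locally constant outside a compact set. As $N$ has one end, we may subtract a constant to make $f$ compactly supported. Then $\sum_ec_e\int_edf=0$ for every flow $c$. So every flow is null, and parts 1 and 2 give the equivalence.

### Part 4

These metrics are Ricci-flat, and $N$ is non-compact. Suppose $N$ has more than one end. By the Cheeger–Gromoll splitting theorem [CG], it is isometric to $\mathbb R\times L$, with $L$ compact and Ricci-flat.

Since $b_1(L)=0$, Bochner's theorem shows that $L$ has no non-zero Killing field. Isometries of $\mathbb R\times L$ permute its lines, so they preserve the splitting. The identity component of the isometry group is therefore $\mathbb R$, which contains no torus. This is a contradiction, so part 3 applies.

### Part 5

Let $B_0=K_{\mathbb{CP}^2}$, with Calabi's metric and the action of the maximal torus of $PU(3)$. Its graph is a triangle with three rays. Let $F$ be the pull-back of the Fubini–Study form. Then $\int_{\mathbb{CP}^2}\omega\wedge F\ne0$. By part 3, the triangle does not lift to a closed loop.

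*Two ends.* Remove one fixed point from $B_0$. The resulting base $N$ is simply connected and has two ends. Its graph has no cycles, so the lift closes. But $H^4(B_0,N)=H^4(D^6,S^5)=0$, so $H^4(B_0)\to H^4(N)$ is injective. Hence $[\omega]\cup[F]\neq0$ on $N$. By part 1, no height function has null torque. The torque is thus an obstruction independent of closure.

*Non-zero $b_1$.* Let $L\subset\mathbb{CP}^2$ be the Clifford torus, and let $N$ be the part of $B_0$ over $\mathbb{CP}^2\setminus L$. This base has one end. It retracts onto a connected non-compact four-manifold, so $H^4(N)=0$ and $[\omega]\cup[F]=0$. Its graph and slopes are those of $B_0$, so the lift does not close. ∎

## 6. Proof of Theorem B

Describing a bundle by its Chern numbers on linking spheres is a familiar idea from the Gibbons–Hawking ansatz and from [Gr].

The slice quotients $\mathbb R\times\mathbb C^2/S^1$ and $\mathbb C^3/T^2$ are homeomorphic to $\mathbb R^4$. For the second, use
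$$(|z_1|^2-|z_3|^2,\ |z_2|^2-|z_3|^2,\ z_1z_2z_3).$$
So $Q$ is a topological four-manifold, and the orientation of $Q^\circ$ extends across $\Gamma$.

Poincaré–Alexander duality identifies $H^j(Q,Q^\circ;\mathbb Z)$ with the Borel–Moore group $H^{BM}_{4-j}(\Gamma;\mathbb Z)$. The sequence of the pair becomes
$$0\to H^2(Q;\mathbb Z)\to H^2(Q^\circ;\mathbb Z)\to H_1^{BM}(\Gamma;\mathbb Z)\to H_1^{BM}(Q;\mathbb Z).\tag{7}$$
The third group is the group of integer flows. Up to an overall sign, the map into it is evaluation on the spheres $\Sigma_e$.

We claim that the last map in (7) is zero. The projection $S\to\Gamma$ has a continuous section. Near each vertex take the three real half-axes in a slice. Then extend over the edges, where the projection is a trivial bundle with connected fibre. So the inclusion $\Gamma\to Q$ factors through proper maps $\Gamma\to N\to Q$. If $\overline N$ is the compact manifold in the statement, our hypotheses give
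$$H_1^{BM}(N;\mathbb Z)=H_1(\overline N,\partial\overline N;\mathbb Z)=0,$$
which proves the claim.

The equivariant Chern class is an isomorphism $\operatorname{Pic}_T(N)\cong H_T^2(N;\mathbb Z)$ [LMS]. Remove the vertex orbits, of codimension six, and then $S'$, of codimension four. By the Thom isomorphism this does not change $H^2_T$. Therefore
$$\operatorname{Pic}_T(N)\cong H^2_T(N^\circ;\mathbb Z)=H^2(Q^\circ;\mathbb Z).$$

Under this isomorphism, $M$ corresponds to the circle bundle $(M|_{N^\circ})/T\to Q^\circ$. The form $\theta+\langle\lambda,\vartheta\rangle$ descends to a connection on that bundle, with curvature $F_0$. By Lemma 1, its Chern numbers on the $\Sigma_e$ are the slopes of $M$. In particular, the slopes do not depend on $\theta$, and (7) is the asserted sequence.

An integral lift is thus a height function for some equivariant bundle. Theorem A(3) gives $[\alpha]\cup c_1=0$.

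Finally, suppose $\Gamma$ has finitely many edges. Every class in $H^2(N)$ has a Hamiltonian representative. By Theorem A(3), the linear maps $(F,\lambda)\mapsto[\alpha]\cup[F]$ and $(F,\lambda)\mapsto m(F)$ have the same kernel. It remains to show that $m$ is onto.

Integer flows span the real flows. So every finite cycle $c$ is the slope flow of some Hamiltonian two-form $F_c$. The pairing
$$m(F_c)(c')=\sum_ec_ec'_e|e|$$
is positive definite on $H_1(\Gamma)$. Hence the classes $m(F_c)$ exhaust $H^1(\Gamma)$. ∎

## 7. Proof of Theorem C

### Part 1

By the proof of Theorem A(4), $B$ has one end, so Theorem B applies. By Theorems A(3) and B, it suffices to show that $H^2(Q;\mathbb Z)=0$. We prove that $Q\cong\mathbb R^4$.

Choose $\eta\colon B\to\mathbb C$ with $d\eta=\Omega(X_1,X_2,\cdot)$. On any Calabi–Yau threefold with such multi-moment maps, $(\mu,\eta)$ induces a local homeomorphism from the orbit space to $\mathbb R^4$ ([MS, Theorem 4.5]; see [DMS, §2]).

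On the cone without its apex, the corresponding closed one-forms are homogeneous of degrees $2$ and $3$. They therefore have invariant homogeneous primitives $\mu_C$ and $\eta_C$. The map $(\mu_C,\eta_C)$ has no zero. Otherwise it would vanish along a ray, contradicting local injectivity on the orbit space.

Since $|X_j|=O(r)$, integration along rays gives
$$\mu=\mu_C+o(r^2),\qquad\eta=\eta_C+o(r^3),$$
uniformly over the compact link. So $(\mu,\eta)\colon Q\to\mathbb R^4$ is a proper local homeomorphism. It is therefore a covering, and hence a homeomorphism.

### Part 2

We use the following known result.

> **Existence theorem.** Let $M$ be a circle bundle over an AC Calabi–Yau threefold $(B,\omega,\Omega)$, with $c_1\ne0$ in $H^2(B;\mathbb R)$ and $[\omega]\cup c_1=0$. Then $M$ carries a complete torsion-free $G_2$-structure of holonomy $G_2$. After constant rescaling it has the form
> $$\varphi=\omega\wedge\theta+h^{3/4}\operatorname{Re}\Omega'.$$
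> Here $\theta$ is a connection, $h>0$, and $(\omega,\Omega')$ is an $SU(3)$-structure with $d(h^{1/4}\operatorname{Im}\Omega')=0$. If $(\omega,\Omega)$ is $T^2$-invariant, then $\Omega'$ can be taken invariant.

Existence is the main theorem of [FHN], whose construction keeps $\omega$ fixed. The invariance is recorded in [DMS, end of §2], where it is credited to arguments of Cavalleri [Ca].

Let $M$ be the bundle corresponding to $z$. Suppose $c_1=0$ in real cohomology. Then the curvature of an invariant connection is $F=d\psi$ with $\psi$ invariant. Hence $\lambda_j=a_j-\psi(X_j)$ for constants $a_j$, and $\ell_e=\langle a,u_e\rangle$. This was excluded, so the existence theorem applies.

We check invariance under our chosen lift of the action. Wedging with $\operatorname{Im}\Omega'$ is injective on one-forms. So $d\log h$ is determined by $\Omega'$ and is invariant. Hence $h$ and $\rho=h^{3/4}\operatorname{Re}\Omega'$ are invariant. Wedging with $\omega$ is injective on two-forms, so $\omega\wedge d\theta=-d\rho$ shows that $d\theta$ is invariant.

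The $T^2$-average of $\theta$ therefore differs from $\theta$ by a closed, hence exact, form on $B$. After a gauge transformation, $\varphi$ is $T^3$-invariant.

The forms (2) are closed and descend to $B$, so they are exact. The multi-moment map of $\varphi$ restricts on the graph to $(\mu,z')$, where $z'$ is a height function for $M$. The functions $z'$ and $z$ have the same slopes, so their difference is locally constant. ∎

### A combinatorial consequence

**Corollary D.** Let $\Gamma\subset\mathbb R^2$ be a tropical curve dual to a unimodular triangulation of a lattice polygon with primitive sides. Every non-planar integral lift of $\Gamma$ to $\mathbb R^3$ is the multi-moment graph of a complete $T^3$-invariant metric of holonomy $G_2$.

*Proof.* The curve determines a toric crepant resolution $B$ of an isolated toric Gorenstein cone, together with a Kähler class. The manifold $B$ is simply connected. The class contains a torus-invariant AC Calabi–Yau metric ([FOW], [Go], [CH]; see [DMS, §§2 and 4]).

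In suitable lattice coordinates its moment graph is $\Gamma$. Indeed, the fan fixes the directions, the Kähler class fixes the compact lengths, and the rays are infinite by the properness proved above.

Since $\Gamma$ is connected, a lift is planar exactly when its slopes have the form $\langle a,u_e\rangle$. Apply Theorem C(2), and absorb the one remaining constant into the multi-moment map. ∎

## References

- [AB] M. Atiyah, R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984).
- [AFNS] B. Acharya, L. Foscolo, M. Najjar, E. Svanes, *New $G_2$-conifolds in M-theory and their field theory interpretation*, JHEP (2021).
- [Ca] N. Cavalleri, *Complete non-compact Spin(7)-manifolds from $T^2$-bundles over AC Calabi Yau manifolds*, arXiv:2407.19486.
- [CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).
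- [CH] R. Conlon, H.-J. Hein, *Classification of asymptotically conical Calabi–Yau manifolds*, Duke Math. J. 173 (2024).
- [DMS] K. Dixon, T. B. Madsen, A. Swann, *Cohomological lifting of multi-toric graphs*, arXiv:2412.15769.
- [FHN] L. Foscolo, M. Haskins, J. Nordström, *Complete non-compact $G_2$-manifolds from asymptotically conical Calabi–Yau 3-folds*, Duke Math. J. 170 (2021), arXiv:1709.04904.
- [Fo] L. Foscolo, *Complete noncompact Spin(7) manifolds from self-dual Einstein 4-orbifolds*, Geom. Topol. 25 (2021).
- [FOW] A. Futaki, H. Ono, G. Wang, *Transverse Kähler geometry of Sasaki manifolds and toric Sasaki–Einstein manifolds*, J. Differential Geom. 83 (2009).
- [Go] R. Goto, *Calabi–Yau structures and Einstein–Sasakian structures on crepant resolutions of isolated singularities*, J. Math. Soc. Japan 64 (2012).
- [Gr] M. Gross, *Topological mirror symmetry*, Invent. Math. 144 (2001).
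- [LMS] R. Lashof, J. P. May, G. Segal, *Equivariant bundles with abelian structural group*, Contemp. Math. 19 (1983).
- [MS] T. B. Madsen, A. Swann, *Toric geometry of $G_2$-manifolds*, Geom. Topol. 23 (2019), 3459–3500.
- [YZ] C. Yao, Z. Zhou, *Closed $G_2$-structures with $\mathbb T^3$-symmetry and hypersymplectic structures*, arXiv:2601.13747.
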